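# Brunnian droplets in multi-component Bose gases: exact criterion and minimal atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brunnian droplet of order $n$ is a self-bound state of $n$ bosonic species, no proper subset of which can bind. The case $n=3$ is the Borromean droplet. Within the extended Gross-Pitaevskii theory, we find all mixtures that support such a droplet, for every $n$ and arbitrary masses and couplings, and we prove that it cannot be small. For equal masses the lowest possible critical atom number is exactly $N_0(n-1)^{7/2}$, with $N_0\approx19.0$. For arbitrary masses it is at least $N_0\,n(n-2)^{5/2}$, so the law $N_0n^{7/2}$ is universal and asymptotically sharp. We also prove that collective Brunnian binding of every order occurs in the exact many-body Schrödinger equation, with the same criterion, for a class of finite-range pair potentials.

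*Introduction.* Three particles can bind even when no two of them do. This Borromean binding is familiar from halo nuclei and Efimov trimers [1]. Its $n$-body analogue, Brunnian binding, has been studied in small clusters [2].

Quantum droplets offer a many-body route to the same structure. They are held together by mean-field attraction and stabilized by the Lee-Huang-Yang (LHY) energy [3], and have been observed in binary mixtures [4]. Ma, Peng and Cui [5] predicted a Borromean droplet of three species. They treated equal masses and symmetric couplings, using simulations and a single-mode estimate, and proposed one family of couplings for higher orders. Later work on multi-component droplets has addressed shell structures [6] and one-dimensional phases [7]. To our knowledge, it has remained open which mixtures are Brunnian, how few atoms such a droplet can contain, and whether the effect survives in an exact treatment.

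In this work we answer the first two questions for the energy functional of Ref. [5], with no symmetry or single-mode assumption. The main result is a sharp $n^{7/2}$ law for the atom number, which no choice of masses or couplings can evade. For the third question, we construct pair potentials with prescribed scattering lengths for which the full mixture has an extensive binding energy, while every smaller set of species is unbound at all particle numbers.

*Model.* Consider $n\ge3$ species in three dimensions, with masses $m_i$ and a symmetric coupling matrix $G=(g_{ij})$, $g_{ii}>0$. We set $\hbar=1$, $\rho_i=|\Psi_i|^2$, $N_i=\int\rho_i$ and $N=\sum_iN_i$. The extended Gross-Pitaevskii (GP) energy is

$$E=K+E_{\rm mf}+E_{\rm LHY}=\int d{\bf r}\Big[\sum_i\frac{|\nabla\Psi_i|^2}{2m_i}+\frac12\rho^TG\rho+\epsilon_{\rm LHY}\Big].\tag{1}$$

As in the simulations of Ref. [5], we keep the real part of the LHY energy,

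$$\epsilon_{\rm LHY}={\rm Re}\int\frac{d^3k}{2(2\pi)^3}\Big[\sum_i(E_{ik}-\epsilon_{ik}-g_{ii}\rho_i)+\sum_{ij}\frac{g_{ij}^2\rho_i\rho_j}{\epsilon_{ik}+\epsilon_{jk}}\Big].\tag{2}$$

Here $\epsilon_{ik}=k^2/2m_i$ and $E_{ik}$ are the Bogoliubov energies. Section II of the Supplemental Materials shows that interspecies couplings never lower this energy:

$$\epsilon_{\rm LHY}\ge c\sum_im_i^{3/2}(g_{ii}\rho_i)^{5/2},\qquad c=\frac{8}{15\pi^2}.\tag{3}$$

A set of species *binds* if some state containing only those species has $E<0$. The mixture is *Brunnian* if it binds and no proper subset does, at any atom numbers. This generalizes region I of Ref. [5]. We do not treat their region II(A), where a subsystem also binds at larger $N$.

We will compare (1) with the one-field energy

$$\mathcal E[\phi]=\int d{\bf r}\Big[\frac{|\nabla\phi|^2}{2m}-\frac U2|\phi|^4+c\,m^{3/2}W^{5/2}|\phi|^5\Big],\qquad U,W>0.\tag{4}$$

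Measure density in units of $\sigma_0=U^2/(9c^2m^3W^5)$ and length in units of $\sqrt{3/(mU\sigma_0)}$. The integrand then becomes proportional to $\frac12|\nabla\phi|^2-\frac32|\phi|^4+|\phi|^5$. Let $\tilde N_0$ be the norm above which this dimensionless energy can be negative. Its numerical value is $22.55$ [3]. In the original units the threshold is

$$N_{\rm th}=N_0\Big(\frac WU\Big)^{5/2},\qquad N_0=\frac{24\sqrt3}{5\pi^2}\tilde N_0\approx19.0.\tag{5}$$

Above $N_{\rm th}$, $\mathcal E$ takes negative values. Below it, $\mathcal E$ is strictly positive for $\phi\ne0$, since it stays nonnegative when the kinetic term is slightly reduced.

*Mean-field stability.* Densities are nonnegative, so collapse is absent precisely when $z^TGz\ge0$ for all vectors $z\ge0$. Such a matrix is called *copositive*, and *strictly copositive* if equality requires $z=0$. The same notion governs vacuum stability in scalar field theories [8].

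Let $G_S$ be the restriction of $G$ to a set $S$ of species. The matrix $G$ is *almost copositive* if every proper $G_S$ is copositive but $G$ is not. By a classical characterization [9], reproved in Sec. I, this is equivalent to

$$G\text{ has one negative and }n-1\text{ positive eigenvalues, and }(G^{-1})_{ij}\le0\text{ for all }i,j.\tag{6}$$

For $n=3$, write $g_{ij}=-\sqrt{g_{ii}g_{jj}}\cos\theta_{ij}$. Condition (6) then says that the angles are real, $\theta_{ij}\in[0,\pi]$, and belong to a hyperbolic triangle:

$$\theta_{12}+\theta_{13}+\theta_{23}<\pi.\tag{7}$$

With $g_{11}=g_{22}$ and $g_{13}=g_{23}<0$, this gives the window found in Ref. [5].

The stability of the subsystems limits how strong the collective attraction can be. Let a bar denote the geometric mean over species, $\bar z=(z_1\cdots z_n)^{1/n}$, and let $\bar g$ be the geometric mean of the $g_{ii}$. For $G$ obeying (6), define

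$$u=\sup_{z>0}\frac{-z^TGz}{n\bar z^2}>0,\qquad\text{so that}\qquad\rho^TG\rho\ge-nu\bar\rho^2.\tag{8}$$

Sections I and II prove two inequalities:

$$u\le\frac{\bar g}{n-2},\tag{9}$$

$$\epsilon_{\rm LHY}\ge c\,m^{3/2}(n-1)^{7/2}(u\bar\rho)^{5/2}\qquad\text{if all }m_i=m.\tag{10}$$

Thus the attraction is necessarily weak, and a given attraction entails a minimum amount of quantum repulsion.

*Brunnian droplet.* We first identify the mixtures that bind.

**Result 1.** *For any masses, a set $S$ binds if and only if $G_S$ is not copositive. Hence the mixture is Brunnian if and only if (6) holds. In that case, for every sufficiently large $N$, the energy (1) at fixed total $N$ has a normalizable minimizer with $E<0$ and all $N_i>0$. No proper subset supports even a metastable droplet.*

If $G_S$ is copositive, then $K>0$ and $E_{\rm mf},E_{\rm LHY}\ge0$, so $E>0$. A localized stationary solution would also be stationary under norm-preserving dilations, which requires

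$$K+\tfrac32E_{\rm mf}+\tfrac94E_{\rm LHY}=0.\tag{11}$$

This is impossible for the same reason.

If $G_S$ is not copositive, choose $z\ge0$ supported on $S$ with $\sum_iz_i=1$ and $z^TGz<0$. The trial state $\Psi_i=\sqrt{z_i}\,\phi$ reduces (1) to the form (4), so $E<0$ at large $N$. Section III shows that the minimum is then attained. In a Brunnian mixture, $E<0$ forces all species to be present.

We now turn to the main result.

**Result 2.** *In a Brunnian mixture with arbitrary masses, every nonzero state with $E\le0$ satisfies*

$$\bar N\ge N_0(n-2)^{5/2},\qquad\text{and hence}\qquad N\ge N_0\,n(n-2)^{5/2}.\tag{12}$$

*For equal masses it satisfies*

$$N\ge N_0(n-1)^{7/2}.\tag{13}$$

*The bound (13) is optimal for every $n$. The equal-mass mixture*

$$g_{ii}=g,\qquad g_{ij}=-\frac{g}{n-2}\quad(i\ne j)\tag{14}$$

*is Brunnian and forms a droplet at every larger $N$.*

To prove (12), note that all $N_i>0$, and introduce weights $w_i=(\bar N/N_i)^{2/5}$, for which $\bar w=1$. Equations (8) and (9) and the inequality of arithmetic and geometric means give

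$$\rho^TG\rho\ge-\frac{n\,\bar g\bar\rho^2}{n-2}\ge-\frac1{n-2}\sum_iw_ig_{ii}\rho_i^2.$$

Together with (3), this bounds $E$ below by a sum of $n$ independent energies (4), with $m=m_i$, $U=w_ig_{ii}/(n-2)$ and $W=g_{ii}$. By (5), the threshold of the $i$th term is $N_0(n-2)^{5/2}N_i/\bar N$, in which the mass and coupling have cancelled. If $\bar N<N_0(n-2)^{5/2}$, every species lies below its threshold and $E>0$. Finally, $N\ge n\bar N$.

To prove (13), combine (8) and (10). The interaction energy density is at least $f(n\bar\rho)$, where

$$f(\sigma)=-\frac U2\sigma^2+c\,m^{3/2}(W\sigma)^{5/2},\qquad U=\frac un,\quad W=(n-1)^{7/5}U.\tag{15}$$

The function $f$ decreases up to its global minimum at some $\sigma_*$. Put $\phi^2=\min(\sum_i\rho_i,\sigma_*)$. Since $n\bar\rho\le\sum_i\rho_i$, we have $f(n\bar\rho)\ge f(\phi^2)$. The Cauchy-Schwarz inequality gives $|\nabla\phi|^2\le\sum_i|\nabla\Psi_i|^2$. Therefore $E\ge\mathcal E[\phi]$ with $\int\phi^2\le N$, and (5) yields (13).

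For the mixture (14), $G$ has the eigenvalue $-g/(n-2)$ on $(1,\dots,1)$ and $n-1$ eigenvalues $g(n-1)/(n-2)$. Its proper principal submatrices are positive semidefinite, so it is Brunnian. Insert $\Psi_i=\phi/\sqrt n$ and use the equal-mass LHY formula (S5). The interaction energy density is then exactly (15) with $u=g/(n-2)$. Thus $E<0$ is reached at every $N>N_0(n-1)^{7/2}$, and Sec. III supplies the ground state. This proves Result 2.

For equal masses, the minimal critical numbers at $n=3,4,5$ are about $215$, $888$ and $2430$. Optimizing over all masses and couplings, (12) and (14) give

$$N_{\min}(n)=N_0\,n^{7/2}\,[1+O(1/n)].\tag{16}$$

The lower bounds assume nothing about the density profiles, so they cover shells, vortices and phase-separated states. They also extend to metastable droplets. Applying the same proofs to the left side of (11) replaces $N_0$ by $\frac94(\frac32)^{-5/2}N_0=\sqrt{2/3}\,N_0$. With this constant, (12) and (13) hold for every localized stationary solution.

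We can also control the imaginary part discarded in (2). Section II shows that, in any Brunnian mixture and at any densities, it is at most $(n-1)^{-7/2}$ times the real part. This is below $9\%$ for $n=3$ and below $2.2\%$ for $n=4$.

*Exact many-body binding.* The GP theory cannot exclude that a subsystem binds through correlations it omits. We therefore consider the Schrödinger Hamiltonian

$$H=T+\sum_{a<b}V_{ab}({\bf r}_a-{\bf r}_b),\qquad T=-\sum_a\frac{\nabla_a^2}{2m_a},\tag{17}$$

where $m_a$ and $V_{ab}$ depend only on the species of the particles. We assume that each $G_S$ is either strictly copositive or not copositive. This excludes only a set of couplings of measure zero.

**Result 3.** *Fix such a $G$, any masses and any integer $N_*$. There are bounded, isotropic, finite-range potentials $V_{ij}$ whose exact scattering lengths satisfy $2\pi a_{ij}/m_{ij}=g_{ij}$, with $m_{ij}$ the reduced mass, and which have the following properties.*

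*(i) If $G_S$ is copositive, then $H\ge T/2$ for any numbers of particles drawn from $S$.*

*(ii) $H\ge T/2$ for any collection of at most $N_*$ particles.*

*(iii) If $G_S$ is not copositive, the lowest energy of $N$ particles drawn from $S$ obeys $-c_1N\le E_S(N)\le-c_2N$ for all large $N$, with $c_1,c_2>0$.*

The proof is in Sec. IV. The main difficulty is (i). An isolated attractive pair has negative energy in every Neumann box, so positivity has to be established across all length scales.

When (6) holds, take a smallest collection of particles with negative energy. Its breakup threshold is zero, so by the HVZ theorem [10] it has a normalizable bound state in the center-of-mass frame. This state contains all $n$ species and more than $N_*$ atoms. No smaller cluster binds, and nothing binds if a species is missing. The Brunnian binding is therefore collective in an exact sense.

*Summary and discussion.* We have classified Brunnian mixtures by condition (6), found the sharp size law (16), and established collective Brunnian binding for an exact Hamiltonian. For three species, Eq. (7) tests a candidate mixture using only its masses and six scattering lengths.

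Results 1 and 2 are exact statements about the functional (1). The optimal mixture (14) has the bulk gas parameter

$$\sigma_0a_{ii}^3=\frac{25\pi}{4096}\,\frac{n^3(n-2)^3}{(n-1)^7},$$

which vanishes as $1/n$. We therefore expect the functional to be accurate at high order. The law (16) is also unchanged if the LHY term is evaluated with the interspecies couplings scaled to the collapse threshold, as in Ref. [3]. Indeed, (3) still holds, and the positive eigenvalues of (14) change only by the factor $1-(n-1)^{-2}$. At $n=3$, however, the value $215$ depends on the prescription and may receive appreciable corrections.

For unequal masses at fixed $n$, we have located the minimum only between (12) and (13). Result 3 uses a range much larger than the scattering lengths and a small repulsive core for saturation. It proves the binding criterion, but neither derives (1) nor extends the size law to such potentials.

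---

## Supplemental Materials

### I. Almost copositive coupling matrices

Write $q(x)=x^TGx$. If $G$ has one negative and $n-1$ positive eigenvalues, the set $\{q<0\}$ is a double light cone $C\cup(-C)$. We use two standard properties of such cones. A vector $v\ne0$ lies in the closure of $C$ if and only if $v^TGx<0$ for all $x\in C$. Two linearly independent vectors in that closure have a strictly negative $G$-product.

*Proof of (6).* Let $G$ be almost copositive, and take $z>0$ with $q(z)<0$. For any $w\ne0$ with $w^TGz=0$, the line $z+tw$ meets the boundary of the positive orthant. There $0\le q(z)+t^2q(w)$, so $q(w)>0$. This gives the stated signature.

The cone $C$ containing $z$ is connected and avoids the boundary of the orthant, so it lies in the open orthant. Let $v_i$ be the $i$th column of $-G^{-1}$. Then $v_i^TGx=-x_i<0$ on $C$. Hence $v_i$ is in the closure of $C$ and has nonnegative entries.

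Conversely, assume (6). The $v_i$ are independent and $v_i^TGv_j=(G^{-1})_{ij}\le0$, so they lie in the closure of a single half-cone $C$. Then $x_i=-v_i^TGx>0$ on $C$. Thus $G$ is not copositive, while $q\ge0$ on every coordinate hyperplane. ∎

The proof also shows that all proper principal submatrices are positive semidefinite, and that the eigenvector of the negative eigenvalue can be chosen positive.

*Proof of (7).* Semidefiniteness of the $2\times2$ submatrices makes the angles real. Rescale $G$ to unit diagonal. Its diagonal cofactors are then nonnegative, and

$$C_{12}=\cos\theta_{12}+\cos\theta_{13}\cos\theta_{23},\qquad\det G=\sin^2\theta_{13}\sin^2\theta_{23}-C_{12}^2,$$

where $C_{12}$ is an off-diagonal cofactor. Since the trace is positive, (6) is equivalent to $\det G<0$ with all cofactors nonnegative. This means $C_{12}>\sin\theta_{13}\sin\theta_{23}$, or $\theta_{12}<|\pi-\theta_{13}-\theta_{23}|$, together with its permutations. These inequalities follow from (7). Conversely, the one for the largest angle implies (7). ∎

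*A spectral inequality.* Let $X=DGD$ with $D={\rm diag}(d_i)$, $d_i>0$. This matrix is also almost copositive. Denote its eigenvalues by $-\lambda_0<0$ and $\lambda_1,\dots,\lambda_{n-1}>0$. By (6), ${\rm Tr}\,X^{-1}\le0$, that is, $\sum_{k\ge1}1/\lambda_k\le1/\lambda_0$. Since the geometric mean is at least the harmonic mean,

$$(\lambda_1\cdots\lambda_{n-1})^{1/(n-1)}\ge(n-1)\lambda_0.\tag{S1}$$

This spectral constraint, and the extremal role of the matrix (14), are known for locally positive semidefinite matrices [11].

*Proof of (9).* First suppose that all proper $G_S$ are strictly copositive. The part of the simplex $\{z\ge0,\ \sum_iz_i=1\}$ where $q\le0$ is then compact and avoids the boundary. So the supremum (8) is attained, at a vector that we normalize to $\bar z=1$. As in variational matrix scaling [12], the Lagrange condition reads

$$z_i(Gz)_i=-u\qquad\text{for all }i.$$

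Setting the $i$th entry of $z$ to zero and using copositivity gives $0\le-nu+2u+g_{ii}z_i^2$. The geometric mean of the inequalities $g_{ii}z_i^2\ge(n-2)u$ is (9).

Moreover, ${\rm diag}(z)\,G\,{\rm diag}(z)$ has the eigenvalue $-u$ on $(1,\dots,1)$ and the same determinant as $G$. Hence (S1) gives

$$|\det G|\ge(n-1)^{n-1}u^n.\tag{S2}$$

In the general case, apply this argument to $G+tI$ and let $t\downarrow0$. The corresponding suprema increase to $u$, so (9) and (S2) persist. ∎

*A bound on the positive eigenvalues.* Let $e$ be the positive unit eigenvector of $X=DGD$ belonging to $-\lambda_0$. By (8) and $\bar e^{\,2}\le1/n$,

$$\lambda_0=-q(De)\le nu\,\bar d^{\,2}\bar e^{\,2}\le u\bar d^{\,2}.$$

Combining this with (S2),

$$\lambda_1\cdots\lambda_{n-1}=\frac{\bar d^{\,2n}|\det G|}{\lambda_0}\ge\big[(n-1)u\bar d^{\,2}\big]^{n-1}.$$

The inequality of arithmetic and geometric means now gives

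$$\sum_{k\ge1}\lambda_k^{5/2}\ge(n-1)^{7/2}\big(u\bar d^{\,2}\big)^{5/2}.\tag{S3}$$

### II. Lee-Huang-Yang energy for arbitrary masses

We write (2) as the usual one-loop determinant and perform the momentum integral first. Let $M_{ij}=g_{ij}\sqrt{\rho_i\rho_j}$ and $\epsilon={\rm diag}(\epsilon_{ik})$. The $E_{ik}^2$ are the eigenvalues of $\epsilon^2+2\epsilon^{1/2}M\epsilon^{1/2}$. Put $\chi_i=2\epsilon_{ik}/(\omega^2+\epsilon_{ik}^2)$ and $Z=\chi^{1/2}M\chi^{1/2}$, so that

$$\det(1+Z)=\prod_i\frac{\omega^2+E_{ik}^2}{\omega^2+\epsilon_{ik}^2}.$$

For real $y$ we have the elementary integrals

$$\int\frac{d\omega}{2\pi}\ln\Big|1+\frac y{\omega^2}\Big|={\rm Re}\sqrt y,\qquad\int\frac{d\omega}{2\pi}\chi_i=1,\qquad\int\frac{d\omega}{2\pi}\chi_i\chi_j=\frac2{\epsilon_{ik}+\epsilon_{jk}}.$$

The real part of the bracket in (2) is therefore $\int\frac{d\omega}{2\pi}{\rm Tr}\,F(Z)$, with $F(x)=\ln|1+x|-x+x^2/2$.

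The substitution $\omega=sk^2/2$ gives $Z=4X(s)/k^2$, where

$$X(s)=D_sGD_s,\qquad(D_s)_{ii}^2=\frac{\rho_im_i}{1+m_i^2s^2}.$$

The double integral converges absolutely. With $y_+=\max(y,0)$, an integration by parts gives

$$\int_0^\infty k^4F(y/k^2)\,dk=\frac{2y^3}5\,{\rm P}\!\!\int_0^\infty\frac{dk}{k^2+y}=\frac\pi5\,y_+^{5/2}.$$

Applying this to each eigenvalue of $4X(s)$, we obtain

$$\epsilon_{\rm LHY}=\frac4{5\pi^2}\int_0^\infty ds\;{\rm Tr}\,X(s)_+^{5/2}.\tag{S4}$$

The function $y_+^{5/2}$ is convex, so Jensen's inequality gives ${\rm Tr}\,X_+^{5/2}\ge\sum_iX_{ii}^{5/2}$. Since $\int_0^\infty[m/(1+m^2s^2)]^{5/2}ds=\frac23m^{3/2}$, this proves (3). For equal masses (S4) becomes

$$\epsilon_{\rm LHY}=c\,m^{3/2}\,{\rm Tr}\,M_+^{5/2},\tag{S5}$$

and (S3) with $d_i=\sqrt{\rho_i}$ proves (10). If some $\rho_i$ vanishes, (10) is trivial.

For the magnitude of the imaginary part, $F(x)$ is replaced by $\pi$ for $x<-1$ and by zero otherwise. The same calculation gives $\frac4{5\pi^2}\int_0^\infty\lambda_0(s)^{5/2}ds$ in a Brunnian mixture. By (S1), ${\rm Tr}\,X_+^{5/2}\ge(n-1)^{7/2}\lambda_0^{5/2}$ at each $s$, which is the bound quoted in the main text. If some $\rho_i$ vanishes, $X$ is positive semidefinite and there is no imaginary part.

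### III. Existence of the droplet ground state

We use concentration-compactness [13]. Let $e(N)$ be the infimum of (1) at total number $N$. Spreading out a state shows that $e(N)\le0$. By (3), the interaction energy density is at least $-C_1|\Psi|^4+C_2|\Psi|^5\ge-C_3|\Psi|^2$ with positive constants. Thus $e(N)$ is finite and minimizing sequences are bounded in $H^1$.

Suppose $e(N)<0$. Along a minimizing sequence $\int|\Psi|^4$ stays away from zero. So does $K$, because $\int|\Psi|^4\le{\rm const}\cdot K^{3/2}N^{1/2}$. The dilation $\Psi(t^{-1/3}{\bf r})$ with $t>1$ has number $tN$ and energy $tE-(t-t^{1/3})K$. Hence $e(tN)<te(N)$. Applying this at a smaller number $N'$ gives

$$e(N')>\frac{N'}N\,e(N)\qquad(0<N'<N),\tag{S6}$$

where the case $e(N')=0$ is immediate.

Since $\int|\Psi|^4$ does not tend to zero, Lions' lemma provides a translated subsequence converging weakly and almost everywhere to some $\Psi\neq0$, of number $N'\le N$. The two interaction terms are continuous and homogeneous of degrees 4 and 5. By the Brezis-Lieb lemma [13], energy and number split asymptotically between $\Psi$ and the remainder.

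By (S6), the remainder has limiting energy at least $(1-N'/N)e(N)$. Therefore $E[\Psi]\le(N'/N)e(N)$. Using (S6) again forces $N'=N$, so $\Psi$ is a minimizer. ∎

### IV. Binding in the many-body Hamiltonian

The proof of Result 3 adapts three known tools: averaging over grids, perturbative estimates in Neumann boxes, and box doubling [14].

*The potentials.* Place a cubic grid of side $R$ with uniformly random position and orientation. Let $v_R({\bf r}-{\bf r}')$ be $R^{-3}$ times the probability that ${\bf r}$ and ${\bf r}'$ share a cube. Then $v_R$ is isotropic, has range $\sqrt3R$, and satisfies $0\le v_R\le R^{-3}$ and $\int v_R=1$. We take

$$V_{ij}({\bf r})=B_{ij}v_R({\bf r})+A\,\mathbb 1(r<r_c),\qquad|B_{ij}-g_{ij}|\le\eta,\quad A>0.$$

Let $J$ be the all-ones matrix. Choose $\eta,\gamma>0$ such that:

- $G_S+\eta J$ is not copositive whenever $G_S$ is not;
- $z^T(G_S-2\eta J)z\ge\gamma(\sum_iz_i)^2$ for all $z\ge0$ whenever $G_S$ is copositive.

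Set $\beta=\max|g_{ij}|+2\eta$ and $m=\max m_i$. We choose $R$, $r_c$, $A$ and $B$ in that order. The energy increases with $A$ and with each $B_{ij}$, so it suffices to prove (i) and (ii) for $A=0$ and $B=G-\eta J$.

*Proof of (ii).* We have $v_R\le3/(Rr^2)$. Assign to each pair the fraction $1/(2N_*)$ of the kinetic energy of one of its members. This uses at most $T/2$ in total. Hardy's inequality $-\nabla^2\ge1/(4r^2)$ then gives $H\ge T/2$ once $R\ge48m\beta N_*$.

*Proof of (i).* Consider any matrix $B=G_S-tJ$ with $\eta\le t\le2\eta$. For a group of particles with occupation numbers $\nu_i$ and total $|\nu|$, define

$$p_B(\nu)=\sum_{a<b}B_{ab}\ge\tfrac12\big(\gamma|\nu|^2-\beta|\nu|\big)\ge-P,\qquad P=\frac{\beta^2}{8\gamma}.\tag{S7}$$

Put $\Lambda=10\beta/\gamma$, so that

$$\frac{\gamma x^2}{16}-\frac{\beta x}2\ge8P\qquad\text{for }x>\Lambda.\tag{S8}$$

Define a capped energy by $\tilde p_B=p_B$ for $|\nu|\le\Lambda$ and $\tilde p_B=8P$ otherwise. Then $p_B\ge\tilde p_B\ge-P$. For a grid of cubes $Q$ of side $L$, let

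$$\mathcal U_L^B=L^{-3}\sum_Q\tilde p_B(\nu_Q).$$

The interaction in (17) is at least the average of $\mathcal U_R^{G-\eta J}$ over grids. It therefore suffices to treat one fixed grid.

We claim that merging cubes in groups of eight costs little kinetic energy. If $\kappa L\ge16m\beta\Lambda^2/\pi^2$, then

$$\kappa T+\mathcal U_{L/2}^B\ge\mathcal U_L^{B-\delta J},\qquad\delta=\frac{64m\beta^2\Lambda^4}{\pi^2\kappa L}.\tag{S9}$$

To show this, split configuration space according to which large cube contains each particle. It is enough to prove the inequality in each cube, with Neumann boundary conditions and without imposing Bose symmetry. There are three cases.

1. If $|\nu_Q|\le1$, both potentials vanish.

2. Suppose $|\nu_Q|>\Lambda$. If a subcube holds more than $\Lambda$ particles, the eight capped energies sum to at least $8P-7P=P$. Otherwise (S7), Cauchy-Schwarz and (S8) bound their sum below by $\gamma|\nu_Q|^2/16-\beta|\nu_Q|/2\ge P$. Dividing by $(L/2)^3$ gives at least $8P/L^3$, as required.

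3. Suppose $2\le|\nu_Q|\le\Lambda$, so that no cap is active. The fine-grid potential has mean $p_B(\nu_Q)/L^3$ in the constant state. It differs from this mean by at most $h=4\beta\Lambda^2/L^3$. The Neumann gap of $\kappa T$ is at least $\Delta=\kappa\pi^2/(2mL^2)\ge2h$. Split a normalized state into its constant part and an orthogonal part of norm $x$. Its energy relative to the mean is at least
$$(\Delta-h)x^2-2hx\ge-\frac{2h^2}\Delta=-\frac\delta{L^3}.$$
The cube contains at least one pair, so replacing $B$ by $B-\delta J$ absorbs this loss.

Now iterate (S9) with $L_j=2^jR$ and $\kappa_j=2^{-j/2}/5$ for $j\ge1$, starting from $B=G_S-\eta J$. We have $\sum_j\kappa_j<1/2$ and $\sum_j\delta_j=O(1/R)$. For large $R$, independently of the particle numbers, the condition on $\kappa_jL_j$ holds at every step and $\sum_j\delta_j\le\eta$. All matrices in the iteration thus stay in the allowed range.

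After $j$ steps at most $N$ cubes are occupied, so $H-T/2\ge-PN/L_j^3$. Letting $j\to\infty$ proves (i).

*Proof of (iii).* For the upper bound it suffices to take $B=G+\eta J$. Choose an integer vector $z\ge0$ supported on $S$ with $z^TBz<0$. Put $kz_i$ particles of each species in one smooth, compactly supported orbital $\varphi$. Without the core, the energy is

$$\frac{k^2}2\,z^TBz\iint v_R({\bf r}-{\bf r}')|\varphi({\bf r})|^2|\varphi({\bf r}')|^2+O(k),$$

which is negative for some fixed large $k$.

The sets ${\bf r}_a={\bf r}_b$ have codimension three. The state can therefore be cut off symmetrically near them with an arbitrarily small change in $H^1$ norm. For small $r_c$ the modified state avoids the core, so its energy is negative for every $A$. Widely separated copies, with any leftover particles spread out, give $E_S(N)\le-c_2N$.

For the lower bound, divide space into cubic cells of diameter less than $r_c$, with occupations $\ell_\alpha$. The core contributes at least $\frac A2\sum_\alpha\ell_\alpha(\ell_\alpha-1)$. Each cell is within range of at most some fixed number $\zeta$ of cells, including itself. The remaining interaction is thus at least $-\frac{\zeta\beta}{2R^3}\sum_\alpha\ell_\alpha^2$. Choosing $A=\zeta\beta/R^3$ gives $H\ge-AN/2$.

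*Matching the scattering lengths.* For large $R$ no pair is near binding, and the Born series without the core gives $2\pi a_{ij}/m_{ij}=B_{ij}+O(1/R)$. The core raises $a_{ij}$ by no more than a hard core of radius $r_c$ would. That shift vanishes as $r_c\to0$, uniformly for $B_{ij}$ in the allowed interval.

Hence, for large $R$ and small $r_c$, the exact coupling is a continuous function of $B_{ij}\in[g_{ij}-\eta,g_{ij}+\eta]$ that differs from $B_{ij}$ by less than $\eta$. By the intermediate value theorem it equals $g_{ij}$ for some $B_{ij}$. Making this choice for each pair completes the proof. ∎
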